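\documentclass[12pt]{article}
\usepackage{amsmath, amsfonts, amsthm, amssymb, hyperref}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\B}{\mathbb B^n}

\begin{document}

\title{\bf A short proof of the Dong--Wong theorem on Bergman metrics of constant holomorphic sectional curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dong and Wong showed that if the Bergman metric of a bounded domain has constant negative holomorphic sectional curvature, then Bergman completeness, blow-up of the Bergman-Calabi diastasis and hyperconvexity each characterize the ball. We give a short proof whose only non-elementary input is H\"ormander's basic $L^2$ estimate, used once. The reproducing formula inverts the Bergman representative coordinate, and the three circles theorem shows that on a hyperconvex domain this coordinate maps onto the ball. Neither Lu's theorem nor the Bergman completeness of hyperconvex domains is assumed.
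\end{abstract}

{\renewcommand{\thefootnote}{}
\footnotetext{Keywords. Bergman metric, representative coordinate, diastasis, hyperconvex domain, three circles theorem}
\footnotetext{Mathematics Subject Classification. Primary 32F45; Secondary 32A25, 32Q05}}

\section{Introduction}

By a theorem of Lu \cite{Lu}, the unit ball $\B$ is, up to biholomorphism, the only bounded domain in $\mathbb C^n$ whose Bergman metric is complete and has constant holomorphic sectional curvature. Dong and Wong \cite{DW} found two conditions that can replace completeness. Let $\Omega\subset\mathbb C^n$ be a bounded domain with Bergman kernel $K$ and Bergman metric $g_{i\bar j}=\partial_i\partial_{\bar j}\log K(z,z)$. The Bergman-Calabi diastasis relative to $p\in\Omega$ is
\[
\Phi_p(z):=\log\frac{K(z,z)K(p,p)}{|K(z,p)|^2}.
\]
The domain is hyperconvex if it carries a continuous plurisubharmonic function $u<0$ such that $\{u\le -s\}$ is compact for every $s>0$. The purpose of this paper is to give a simpler proof of the main theorem of \cite{DW}.

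\begin{theorem}[Dong--Wong]\label{main}
Suppose that the Bergman metric of a bounded domain $\Omega\subset\mathbb C^n$ has constant holomorphic sectional curvature $-c^2<0$. Then these four conditions are equivalent:
\begin{enumerate}
\item[(i)] the Bergman metric of $\Omega$ is complete;
\item[(ii)] there is $p\in\Omega$ such that $\Phi_p(z)\to\infty$ as $z\to\partial\Omega$;
\item[(iii)] $\Omega$ is hyperconvex;
\item[(iv)] $\Omega$ is biholomorphic to $\B$, and $n=2/c^2-1$.
\end{enumerate}
\end{theorem}

\noindent{\bf Remarks.}
\begin{enumerate}
\item[(a)] The proof in \cite{DW} quotes Lu's theorem for (i) $\Rightarrow$ (iv). For (iii) $\Rightarrow$ (i) it quotes the theorem of B\l ocki and Pflug \cite{BP} and Herbort \cite{He} that bounded hyperconvex domains are Bergman complete. That theorem combines $L^2$ estimates with Kobayashi's completeness criterion and the behaviour of the pluricomplex Green function as its pole tends to the boundary. For a recent proof of Lu's theorem, through the classification of complete complex space forms, see \cite[Theorem 2.3.6]{Ch}.

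\item[(b)] Later work describes the incomplete case and gives other routes to Theorem \ref{main}. Huang and Li \cite{HL} showed that if $\Omega$ is pseudoconvex, then it is biholomorphic to the ball less a closed pluripolar set. They use Calabi's rigidity and extension theorems \cite{Ca}, and a result of Pflug and Zwonek \cite{PZ} that rests on the Ohsawa--Takegoshi theorem. Building on their work, Ebenfelt, Treuer and Xiao \cite{ETX1} treated all bounded domains by means of a moment problem. An exceptional set remains, and ruling it out under (iii) takes a further result, such as Ohsawa's theorem \cite{Oh} that $K(z,z)$ is an exhaustion of a hyperconvex domain. Models other than the ball are treated in \cite{ETX2,Yu}. We neither use nor reprove these more general theorems.

\item[(c)] Our proof runs as follows:
\[
\mathrm{(iii)}\Longrightarrow\mathrm{(ii)},\qquad
\mathrm{(i)\ or\ (ii)}\Longrightarrow\mathrm{(iv)},\qquad
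\mathrm{(iv)}\Longrightarrow\mathrm{(i)\ and\ (iii)}.
\]
The main simplification is in the first implication. One solution of the $\bar\partial$-equation with a large parameter, followed by the three circles theorem, replaces the results of \cite{BP,He,Oh,PZ}. No Green function or pluripolar set appears, and no boundary estimate for $K(z,z)$ is needed. The singular weight is the classical one of H\"ormander and Bombieri \cite{Ho,Bom}, and the large parameter is borrowed from Demailly's approximation of plurisubharmonic functions \cite{De}. To our knowledge, this way of proving the implication is new.
\end{enumerate}

The curvature enters through the next theorem. We write $A^2(\Omega)$ for the space of $L^2$ holomorphic functions and $\|\cdot\|$ for its norm.

\begin{theorem}\label{embed}
Let $\Omega$ be as in Theorem \ref{main}, let $p\in\Omega$, and put $\lambda:=2/c^2$ and $h:=K(\cdot,p)/\sqrt{K(p,p)}$. There is a holomorphic map $T:\Omega\to\B$ with $T(p)=0$ such that
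\begin{enumerate}
\item[1)] $h$ has no zeros, and $\Phi_p=-\lambda\log(1-|T|^2)$ on $\Omega$;
\item[2)] every $f\in A^2(\Omega)$ can be written as $f=h\cdot(F\circ T)$, where $F$ is holomorphic on $\B$ and $|F(w)|\le(1-|w|)^{-\lambda}\|f\|$;
\item[3)] $T$ is a biholomorphism onto an open subset of $\B$.
\end{enumerate}
\end{theorem}

These statements are known, but we prove them in full in Section 2. Part 1) is due to Dong and Wong, and we follow their way of removing the zeros of $h$. Parts 2) and 3) are in substance due to Huang and Li, who obtain 3) from Calabi's theorems and then apply the reproducing formula on the image. We reverse the order, so that 3) becomes the special case $f=1,z_1,\dots,z_n$ of 2) and Calabi's theorems are not needed. Theorem \ref{main} is proved in Section 3.

\section{The representative coordinate and its inverse}

We normalize the curvature as in \cite{DW}. Thus a K\"ahler metric with Christoffel symbols $\Gamma^a_{ik}$ has constant holomorphic sectional curvature $-c^2$ exactly when
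\begin{equation}\label{curv}
-R_{i\bar jk\bar l}=\sum_a g_{a\bar j}\,\partial_{\bar l}\Gamma^a_{ik}
=\frac{c^2}{2}\left(g_{i\bar j}g_{k\bar l}+g_{k\bar j}g_{i\bar l}\right).
\end{equation}
The Bergman metric of $\B$ has curvature $-2/(n+1)$.

Theorem \ref{embed} is invariant under affine changes of coordinates, so in this section we assume that $p=0$ and $g_{i\bar j}(0)=\lambda\delta_{ij}$. On the complement of $Z:=\{h=0\}$ put $\phi:=\Phi_0/\lambda$, and define the Bergman representative coordinate $T=(T_1,\dots,T_n)$ by
\[
T_j(z):=\frac1\lambda\left.\frac{\partial}{\partial\bar t_j}\right|_{t=0}\log\frac{K(z,t)}{K(0,t)}.
\]
Then $T$ is holomorphic on $\Omega\setminus Z$, $T(0)=0$, and $T'(0)$ is the identity. We begin with the local normal form of Bochner \cite{Bo} and Lu \cite{Lu}.

\begin{lem}\label{local}
Near $0$ we have $e^{-\phi}=1-|T|^2$.
\end{lem}

\begin{proof}
Let $I$ be the ideal generated by $\bar z_1,\dots,\bar z_n$ in the ring of convergent power series in $z,\bar z$. A holomorphic element of $I$ is zero. The function
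\[
\frac1\lambda\log\frac{K(z,t)K(0,0)}{K(z,0)K(0,t)}
\]
is holomorphic in $(z,\bar t)$ near the origin, vanishes for $t=0$, and equals $\phi(z)$ for $t=z$. Expanding it in $\bar t$ gives $\phi\equiv\sum_jT_j(z)\bar z_j$ modulo $I^2$. Take $w=T(z)$ as local coordinates. The $\bar w_j$ also generate $I$, and $\bar w_j\equiv\bar z_j$ modulo $I^2$. Hence
\begin{equation}\label{jet}
\phi\equiv|w|^2\pmod{I^2}.
\end{equation}
With subscripts denoting derivatives in the coordinates $w$, it follows that $\phi_i$, $\phi_{ik}$ and $\phi_{ik\bar j}$ lie in $I$. So do the Christoffel symbols, which are determined by $\sum_a\phi_{a\bar j}\Gamma^a_{ik}=\phi_{ik\bar j}$.

Since $g_{i\bar j}=\lambda\phi_{i\bar j}$, equation \eqref{curv} reads $\partial_{\bar l}\Gamma^a_{ik}=\delta^a_i\phi_{k\bar l}+\delta^a_k\phi_{i\bar l}$. Thus $\Gamma^a_{ik}-\delta^a_i\phi_k-\delta^a_k\phi_i$ is a holomorphic element of $I$, and so vanishes. This gives
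\[
\phi_{ik\bar j}=\phi_{i\bar j}\phi_k+\phi_{k\bar j}\phi_i=(\phi_i\phi_k)_{\bar j}.
\]
Therefore $\phi_{ik}-\phi_i\phi_k$ is a holomorphic element of $I$ and vanishes too, that is, $(e^{-\phi})_{ik}=0$. By conjugation, the Taylor series of $e^{-\phi}$ has no term of degree two or more in $\bar w$. By \eqref{jet}, its remaining terms are $1-|w|^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{embed}]
1) The set $\Omega\setminus Z$ is connected and dense in $\Omega$. By Lemma \ref{local} and real analyticity,
\begin{equation}\label{diag}
\left(\frac{|h(z)|^2}{K(z,z)}\right)^{1/\lambda}=1-|T(z)|^2
\end{equation}
on $\Omega\setminus Z$, so $|T|<1$ there. By Riemann's extension theorem $T$ extends holomorphically to $\Omega$, and since $T(0)=0$, the maximum principle gives $|T|<1$ on $\Omega$. By continuity \eqref{diag} holds on all of $\Omega$. Its right side is positive, so $Z$ is empty.

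\medskip
2) Using the principal branch of the power, we have
\begin{equation}\label{kernel}
K(z,t)=\frac{h(z)\overline{h(t)}}{(1-\langle T(z),T(t)\rangle)^{\lambda}},\qquad z,t\in\Omega,
\end{equation}
because both sides are holomorphic in $(z,\bar t)$ and they agree for $t=z$ by \eqref{diag}. Given $f\in A^2(\Omega)$, put
\[
F(w):=\int_\Omega\frac{f(t)\overline{h(t)}}{(1-\langle w,T(t)\rangle)^{\lambda}}\,dV(t),\qquad w\in\B.
\]
The integrand is dominated by $(1-|w|)^{-\lambda}|fh|$, and $\|h\|=1$. Hence $F$ is holomorphic and satisfies the stated bound. By \eqref{kernel}, the reproducing formula for $f$ says that $f=h\cdot(F\circ T)$.

\medskip
3) As $\Omega$ is bounded, 2) applies to $1,z_1,\dots,z_n$ and gives functions $F_0,F_1,\dots,F_n$. Then $F_0\circ T=1/h$ has no zeros, and
\[
z_j=\frac{F_j(T(z))}{F_0(T(z))},\qquad j=1,\dots,n.
\]
So $T$ has a holomorphic left inverse, defined on $\{F_0\ne0\}$. Consequently $T$ is injective and $T'$ is everywhere invertible.
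\end{proof}

\section{Proof of Theorem \ref{main}}

We use H\"ormander's estimate \cite[Theorem 4.4.2]{Ho} in the following form. Let $\Omega$ be bounded and pseudoconvex, let $\psi\not\equiv-\infty$ be plurisubharmonic on $\Omega$, and let $\alpha$ be a smooth $\bar\partial$-closed $(0,1)$-form. If the right side below is finite, then $\bar\partial v=\alpha$ has a solution $v\in L^2_{\rm loc}(\Omega)$ with
\begin{equation}\label{hor}
\int_\Omega|v|^2e^{-\psi}\,dV\le C_\Omega\int_\Omega|\alpha|^2e^{-\psi}\,dV,
\qquad C_\Omega:=\sup_{z\in\Omega}\,(1+|z|^2)^2.
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}, (iii) $\Longrightarrow$ (ii)]
Let $u$ be as in the definition of hyperconvexity. Then $-\log(-u)$ is a plurisubharmonic exhaustion, so $\Omega$ is pseudoconvex. Fix any $p\in\Omega$ and take $T$ and $h$ from Theorem \ref{embed}. Multiplying $u$ by a positive constant, we may assume that $p\in U:=\{u<-1\}$. Choose $r\in(0,1)$ with $\{|w|\le r\}\subset T(U)$. We claim that for $b\in\Omega$ and $0<s<1$,
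\begin{equation}\label{claim}
u(b)>-s\quad\Longrightarrow\quad|T(b)|\ge r^s.
\end{equation}
Since $\{u\le-s\}$ is compact for every $s>0$, the claim shows that $|T|\to1$ at $\partial\Omega$. This gives (ii) by Theorem \ref{embed}, part 1).

To prove \eqref{claim}, fix $b$ and $s$ with $u(b)>-s$. Since $b\notin U$ and $T$ is injective, $|T(b)|>r$. Fix $R$ with $|T(b)|<R<1$ and write
\[
|T(b)|=r^\theta R^{1-\theta},\qquad 0<\theta<1.
\]
Choose $\chi\in C_c^\infty(\{u>-s\})$ equal to $1$ near $b$. Below, $m$ is a positive integer, and $C$ denotes constants that may depend on all these choices but not on $m$.

Apply \eqref{hor} with
\[
\alpha=\bar\partial\chi,\qquad \psi=2m(u+s)+2n\log|z-b|.
\]
On the support of $\alpha$ we have $u+s>0$, and $|z-b|$ is bounded away from zero. So we obtain $v_m$ with $\int_\Omega|v_m|^2e^{-\psi}\,dV\le C$ such that $f_m:=\chi-v_m$ is holomorphic. Near $b$ the function $v_m$ is holomorphic and $e^{-\psi}$ is not integrable, so $v_m(b)=0$. As $|z-b|$ is bounded on $\Omega$ and $u+s>0$ on the support of $\chi$, we get
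\[
f_m(b)=1,\qquad\int_\Omega|f_m|^2e^{-2m(u+s)}\,dV\le C.
\]
Since $u<-1$ on $U$ and $u<0$ on $\Omega$, it follows that
\[
\|f_m\|_{L^2(U)}\le Ce^{m(s-1)},\qquad\|f_m\|\le Ce^{ms}.
\]

Write $f_m=h\cdot(F_m\circ T)$ as in Theorem \ref{embed}, part 2). Then
\[
\max_{|w|\le r}|F_m(w)|\le Ce^{m(s-1)},\qquad\max_{|w|\le R}|F_m(w)|\le Ce^{ms}.
\]
The first bound comes from the mean value inequality for $f_m$ on the compact set $T^{-1}(\{|w|\le r\})\subset U$, where $1/h$ is bounded. The second is the estimate in part 2). Hadamard's three circles theorem, on the complex line through $0$ and $T(b)$, now gives
\[
\frac1{|h(b)|}=|F_m(T(b))|\le Ce^{m(s-1)\theta}e^{ms(1-\theta)}=Ce^{m(s-\theta)}.
\]
Letting $m\to\infty$ shows that $\theta\le s$. Hence $|T(b)|\ge r^sR^{1-s}$, and letting $R\to1$ proves \eqref{claim}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, (i) or (ii) $\Longrightarrow$ (iv)]
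Take $T$ from Theorem \ref{embed}, where $p$ is arbitrary in case (i) and is the given point in case (ii). Suppose that $T(\Omega)\ne\B$, and let $a$ be a point of $\B\setminus T(\Omega)$ nearest to $0$. The curve
\[
\gamma(\tau):=T^{-1}(\tau a),\qquad 0\le\tau<1,
\]
leaves every compact subset of $\Omega$ as $\tau\to1$, because $T$ would send any limit point in $\Omega$ to $a$. By Theorem \ref{embed}, part 1), $\Phi_p\le-\lambda\log(1-|a|^2)$ along $\gamma$, which is impossible in case (ii). Since $\Phi_p$ is a potential for $g$, the same formula shows that $g$ is the pull-back by $T$ of a smooth metric on $\B$. So $\gamma$ has finite length, which is impossible in case (i).

Thus $T$ is a biholomorphism onto $\B$. By the invariance of the Bergman metric, $-c^2=-2/(n+1)$, that is, $n=2/c^2-1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, (iv) $\Longrightarrow$ (i) and (iii)]
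Both properties are invariant under biholomorphisms. The Bergman metric of $\B$ is complete, and $u(w)=|w|^2-1$ shows that $\B$ is hyperconvex.
\end{proof}

\noindent{\bf Remark.} Some existence theorem such as \eqref{hor} is to be expected in any proof, since Theorem \ref{main} contains a case of the Levi problem. Let $E\subset\B$ be a non-empty relatively closed set of measure zero such that $\B\setminus E$ is a hyperconvex domain. If every function in $A^2(\B\setminus E)$ extended holomorphically to $\B$, the Bergman metric of $\B\setminus E$ would be incomplete and of constant curvature. So the theorem forces the existence of a holomorphic function that does not extend.

\end{document}
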